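\documentclass[a4paper,reqno,oneside,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Hyp}{\mathbf{H}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\e{\varepsilon}
\def\f{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[]{Thinnest coverings of the hyperbolic plane beyond the triangle bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the least density $\Theta(r)$ of a covering of the hyperbolic plane by disks of radius $r$. The triangle bound of L.~Fejes T\'oth (1953) gives its value when $r$ is the circumradius of an equilateral triangle that tiles the plane. No other value seems to have been known.\par
We compute $\Theta(r)$ for an infinite sequence of new radii, one between any two consecutive classical ones. At each of them the thinnest covering is unique, and its centers are the vertices of a tiling by isosceles triangles. It follows that $\Theta$ is not monotone and that it exceeds the Euclidean value $2\pi/\sqrt{27}$ at some radius. We also obtain optimal inequalities for coverings of closed hyperbolic surfaces.\par
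For the remaining radii we prove estimates. We improve the triangle bound at every radius outside the classical sequence, and we construct coverings which show that its error is $O(e^{-2r})$. This order is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $r$ be a positive number. A \emph{covering of radius $r$} is a locally finite subset $X$ of the hyperbolic plane $\Hyp$ such that the closed disks of radius $r$ centered on $X$ cover $\Hyp$. How thin can it be? Averages over large disks behave badly in $\Hyp$, so we use the formulation of Bowen and Radin (\cite{BR}, and \cite{Bow} for coverings). An \emph{invariant covering} is a random covering whose law is invariant under orientation preserving isometries. Its \emph{density} is the expected number of disks that contain a given point. We denote by $\Theta(r)$ the infimum of the densities of the invariant coverings of radius $r$. A covering of a closed hyperbolic surface lifts to a periodic covering of $\Hyp$, which becomes invariant once it is put in a uniformly random position. Its density is the total area of the disks divided by the area of the surface.\par

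The classical result on this problem is due to L.~Fejes T\'oth (\cite{FT53}, see also \cite{Bor}). Let $\g=\g(r)<\pi/3$ be the angle of the equilateral triangle of circumradius $r$, so that $\cot(\g/2)=\sqrt3\cosh r$, and let us set
$$D(r,\theta)=(\cosh r-1)\,\frac{3\theta}{\pi-3\theta}.$$
The \emph{triangle bound} reads $\Theta(r)\geq D(r,\g)$. It is an equality at the \emph{tight} radii $r_7<r_8<\ldots$ defined by $\g(r_n)=2\pi/n$, for then the equilateral triangle tiles $\Hyp$. The optimal inequality of Bavard (\cite{Bav}) for the covering of a closed surface by one disk also corresponds to tight radii. As far as we know, the thinnest covering has not been determined for any other radius.\par

We determine it for infinitely many of them. Let $p\geq 7$ be an odd integer and let $q=p\pm1$. We consider the isosceles triangle $T_{p,q}$ with apex angle $2\pi/p$ and base angles $2\pi/q$. Its circumradius $r_{p,q}$ is given by
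$$\frac{1}{\cosh^2 r_{p,q}}=\tan^2\frac{\pi}{p}+2\tan\frac{\pi}{p}\,\tan\left(\frac{2\pi}{q}-\frac{\pi}{p}\right).$$
Repeated reflections of $T_{p,q}$ in its sides tile $\Hyp$, and we denote by $X_{p,q}$ the set of vertices of this tiling.

\begin{theorem}\label{thm:main}
We have
$$\Theta(r_{p,q})=(\cosh r_{p,q}-1)\,\frac{4p+2q}{pq-4p-2q}.$$
The only invariant covering of radius $r_{p,q}$ with this density is $X_{p,q}$ in a uniformly random position.
\end{theorem}

Each of the intervals $(0,r_7),(r_7,r_8),(r_8,r_9),\ldots$ contains exactly one of these radii. Here are the first values.
$$\begin{array}{c|ccccc}
r & r_{7,6} & r_7 & r_{7,8} & r_8 & r_{9,8}\\ \hline
\cosh r & 1.0608 & 1.1989 & 1.3258 & 1.3938 & 1.4557\\
D(r,\g) & 1.2038 & 1.1933 & 1.1853 & 1.1815 & 1.1784\\
\Theta(r) & 1.2169 & 1.1933 & 1.1945 & 1.1815 & 1.1848
\end{array}$$
So $\Theta$ is not monotone. Moreover $\Theta(r_{7,6})$ is larger than the density $2\pi/\sqrt{27}\simeq1.2092$ of the thinnest covering of the Euclidean plane. For closed surfaces we get:

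\begin{corollary}\label{cor:surfaces}
Let $S$ be a closed hyperbolic surface covered by
$$N=-\chi(S)\,\frac{4p+2q}{pq-4p-2q}$$
disks of radius $r$. Then $r\geq r_{p,q}$. The radius $r_{p,q}$ suffices if and only if the centers lift to an isometric copy of $X_{p,q}$.
\end{corollary}

For instance, $40(g-1)$ disks of radius less than $r_{7,6}$ never cover an orientable surface of genus $g$. This is optimal for every $g\geq2$, since the triangle group $(2,3,7)$ has a torsion free subgroup of index $84(g-1)$ (\cite{EEK}). In genus $3$, one extremal configuration consists of the $24$ flexes and the $56$ points of bitangency of the Klein quartic.\par

The coverings $X_{p,q}$ are also optimal in a sense that needs no notion of density: they are \emph{solid}, in the terminology of \cite{FT68}.

\begin{theorem}\label{thm:solid}
If a covering of radius $r_{p,q}$ is obtained from $X_{p,q}$ by removing finitely many points and adding at most as many, then it is equal to $X_{p,q}$.
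\end{theorem}

We do not determine $\Theta(r)$ at the other radii, but we estimate it from both sides. The next theorem improves the triangle bound at every radius which is not tight.

\begin{theorem}\label{thm:general}
Let $r>0$, and let $\a=2\pi/n$ and $\b=2\pi/(n+1)$, where the integer $n\geq 6$ is such that $\b\leq\g\leq\a$. The density of an invariant covering of radius $r$, when finite, is of the form $D(r,\theta)$ with $\g\leq\theta<\pi/3$ and
$$\theta-\g~\geq~\frac{\sinh r\,\tanh r}{\sqrt3}\,(\a-\theta)(\theta-\b).$$
In particular $\Theta(r)=D(r,\g)$ if and only if $r$ is tight.
\end{theorem}

\begin{theorem}\label{thm:asymptotic}
We have $0<\limsup_{r\to\infty}e^{2r}\big(\Theta(r)-D(r,\g)\big)<\infty$. In particular
$$\Theta(r)=\frac{\sqrt{12}}{\pi}+\frac{2\sqrt{12}}{\pi}\left(\frac{\sqrt{12}}{\pi}-1\right)e^{-r}+O(e^{-2r}).$$
\end{theorem}

Enlarging the disks of a regular covering only gives an error $O(e^{-r})$, which hides the second term of this expansion.\par

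Our lower bounds use the fact that the degree of a vertex in a triangulation is an integer. When $2\pi/\g$ is not an integer, this forces the Delaunay triangles away from the equilateral shape. The same principle was used on the sphere by Robinson (\cite{Rob}) for the packing of $24$ caps, and by G.~Fejes T\'oth (\cite{GFT69}) for the coverings by $10$ and $14$ caps. Solid arrangements of circles of several sizes attached to Archimedean tilings were studied in \cite{FT68,GFT74}. Here we sort the vertices into two classes according to their degree, and we attach to each angle an affine correction that depends on the class. The corrections have a nonnegative sum around every vertex. The main point is to choose them so that $T_{p,q}$ minimizes the corrected angle sum, whatever the classes of the three vertices are.\par

The paper has three parts. In part~1 we express the density in terms of the mean angle of a Delaunay triangulation, and we study the angle sum of an inscribed triangle. Part~2 contains the proofs of the lower bounds. In part~3 we construct the coverings needed for Theorem~\ref{thm:asymptotic}.

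\tableofcontents

\part{Coverings and inscribed triangles}

\section{The mean angle of a covering}\label{sec:mean}

\subsection{Delaunay triangulations}
Let $X$ be a covering of radius $r$. We consider the circles that pass through at least three points of $X$ and have no point of $X$ inside. Their radii are at most $r$. The points of $X$ on such a circle span a convex polygon, and these polygons form a locally finite tiling of $\Hyp$, dual to the Vorono\"i tiling. We refer to \cite{Deb} for Delaunay tilings of $\Hyp$; there is no empty horodisk or half-plane here, because $X$ is a covering. Cutting the polygons along diagonals, we obtain a \emph{Delaunay triangulation}. Each of its triangles is inscribed in a circle of radius at most $r$. When $X$ is an invariant covering, we choose the diagonals uniformly and independently in each polygon, so that the triangulation is invariant too.\par

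A \emph{corner} is a triangle together with one of its vertices. We denote by $A$ the angle of a corner, and by $\Sigma(T)$ the sum of the angles of a triangle $T$.

\subsection{Averages}
Let $X$ be an invariant covering of finite density. We denote by $\iota$ the expected number of its points per unit area, so the density is $2\pi(\cosh r-1)\iota$. We denote by $\nu$ the expected number of triangles per unit area, each triangle being located at its incenter.\par

We use the mass transport principle (\cite[\S5]{BS}): when mass is moved in $\Hyp$ by an invariant random rule, the expected mass sent per unit area is equal to the expected mass received per unit area. For a periodic covering this is just double counting in a compact quotient.\par

Let us send to the incenter of each triangle its area, and from each of its vertices the corresponding angle. Every incenter receives $\pi$, hence $\pi\nu=1+2\pi\iota$. In particular $\nu$ is finite. Given a bounded function $f$ of the corners, defined by an invariant rule, we call \emph{mean} of $f$ its expected sum per unit area divided by $3\nu$, and we denote it by $\langle f\rangle$. By mass transport, the corners can be located either at their triangles or at their vertices. So $\langle f\rangle\geq0$ as soon as $f$ has a nonnegative sum in every triangle, or around every vertex. If moreover $\langle f\rangle=0$, then almost surely all these sums vanish.\par

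The \emph{mean angle} of $X$ is $\theta=\langle A\rangle=2\pi\iota/(3\nu)$. Eliminating $\nu$ gives $2\pi\iota=3\theta/(\pi-3\theta)$, that is:

\begin{lemma}\label{lem:density}
An invariant covering of radius $r$ and mean angle $\theta$ has density $D(r,\theta)$.
\end{lemma}

As $D(r,\cdot)$ is increasing on $(0,\pi/3)$, we have to minimize the mean angle.

\section{The angle sum of an inscribed triangle}

We fix $r>0$ and we set
$$\kappa=\frac1{\cosh^2r}=3\tan^2\frac{\g}{2},\qquad \tau=1-\kappa=\tanh^2r.$$
We say that a triangle is \emph{admissible} if it is inscribed in a circle of radius at most $r$.

\subsection{Reduction to one variable}
For $A\in(0,\pi)$ we define
$$H(A)=2A+2\arctan\frac{\kappa-t^2}{2t},\qquad\textnormal{where }t=\tan\frac A2.$$
Note that $H(\g)=3\g$, and that $H(A)$ tends to $\pi$ as $A$ tends to $\pi$.

\begin{lemma}\label{lem:triangle}
If $A$ is an angle of an admissible triangle $T$, then $\Sigma(T)\geq H(A)$. Equality holds if and only if $T$ has circumradius $r$ and is isosceles with apex angle $A$.
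\end{lemma}

\begin{proof}
Let $R$ be the circumradius. The circumcenter and the three sides span three isosceles triangles. We denote by $\psi_1,\psi_2,\psi_3\in(-\pi/2,\pi/2)$ their base angles, counted negatively when the side separates the center from $T$. The angles of $T$ are the sums $\psi_i+\psi_j$, say $A=\psi_2+\psi_3$. If the sides cut off arcs of angles $2\f_1,2\f_2,2\f_3$, then $\cot\f_i=\cosh R\tan\psi_i$. From $\f_1+\f_2+\f_3=\pi$ we get $\sum_{i<j}\cot\f_i\cot\f_j=1$, that is
\begin{equation}\label{eq:radius}
\sum_{i<j}\tan\psi_i\tan\psi_j=\frac1{\cosh^2R}.
\end{equation}
Therefore
$$\cos(A+\psi_1)=\tanh^2R\,\cos\psi_1\cos\psi_2\cos\psi_3~\leq~\tau\cos\psi_1\cos^2(A/2),$$
with equality if and only if $R=r$ and $\psi_2=\psi_3$. Dividing by $\cos\psi_1\sin A$ we find $\tan\psi_1\geq(\kappa-t^2)/(2t)$. We conclude with $\Sigma(T)=2A+2\psi_1$.
\end{proof}

\subsection{Variations of $H$}
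With $u=\tan^2(A/2)$ and $Q=4u+(\kappa-u)^2$, we compute
\begin{equation}\label{eq:derivative}
H'(A)=2\tau\,\frac{3u-\kappa}{Q}=\tau(3+\kappa)\,\frac{1+u}{Q}\,(\cos\g-\cos A).
\end{equation}
So $H$ is minimal at $\g$, and every admissible triangle satisfies $\Sigma(T)\geq3\g$. Together with Lemma~\ref{lem:density} this is the triangle bound. To go further we introduce the positive continuous function
$$s(A)=\frac{H'(A)}{A-\g},\qquad s(\g)=\frac{3\sqrt3}{2}\,\frac{\tau}{\sqrt\kappa}=\frac{3\sqrt3}{2}\sinh r\tanh r.$$
We mostly work in the interval $I=(0,2\arctan\sqrt\kappa\,]$, where $u\leq\kappa$. It is contained in $(0,\pi/2)$. It contains $(0,3\g/2]$, because $\tan(3\g/4)/\tan(\g/2)$ increases with $\g$ and is equal to $\sqrt3$ at $\pi/3$.

\begin{lemma}\label{lem:slope}
For any $A<A'$ in $I$ we have
$$\left(\frac{A}{A'}\right)^2\leq\frac{s(A')}{s(A)}\leq\frac{A'+\g}{A+\g}.$$
\end{lemma}

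\begin{proof}
Up to a positive constant, $A^2s(A)$ is the product of
$$\frac uQ,\qquad\frac{A^2}{\sin^2(A/2)}\qquad\textnormal{and}\qquad\frac{\cos\g-\cos A}{A-\g}.$$
These three functions are positive and increasing on $I$. For the first one we use $u\leq\kappa$, and for the last one the convexity of $-\cos$ on $(0,\pi/2)$.\par
Up to the same constant, $s(A)/(A+\g)$ is the product of
$$\frac{1+u}{Q}\qquad\textnormal{and}\qquad\frac{\cos\g-\cos A}{A^2-\g^2}.$$
The derivative of the first factor has the sign of $\kappa^2+2\kappa-4-2u-u^2<0$. The second factor decreases because $z\mapsto-\cos\sqrt z$ is concave on $(0,\pi^2)$.
\end{proof}

\subsection{Supporting lines}
The function $H$ is not convex on $(0,\pi)$, but its tangent lines of moderate slope lie below its graph.

\begin{lemma}\label{lem:tangent}
Let $a\in I$ be such that $H'(a)\leq7\tau/20$. Then $H(A)>H(a)+H'(a)(A-a)$ for every $A\neq a$ in $(0,\pi)$.
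\end{lemma}

\begin{proof}
By \eqref{eq:derivative}, $H''$ has the sign of $\kappa^2+4\kappa+2\kappa u-3u^2$. So $H'$ increases on an interval that contains $I$, and then decreases to $0$. We set $\eta=H'(a)$ and $f(A)=H(A)-\eta A$. If $\eta\leq0$, then $f$ decreases before $a$ and increases after $a$, and we are done.\par
If $\eta>0$, then $f$ decreases before $a$, increases, and finally decreases to $\pi-\eta\pi$. As $f(a)\leq f(\g)<3\g$, it suffices to check that $\pi-3\g\geq\eta\pi$. With $t=\tan(\g/2)<1/\sqrt3$ we have $\tan(3\g/2)=(3t-t^3)/\tau\leq1.54/\tau$. By concavity of $\arctan$ we obtain
$$\pi-3\g\geq2\arctan\frac{\tau}{1.54}\geq2\tau\arctan\frac1{1.54}>1.1\,\tau>\frac{7\pi}{20}\,\tau.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:quadratic}
Let $J\subset I$ be an interval with endpoints $\g$ and $A'$, on which $s\geq m'>0$. Let $\eta$ be a number with the sign of $A'-\g$, such that $|\eta|\leq m'|A'-\g|$ and $\eta\leq7\tau/20$. Then any angle $A$ of any admissible triangle $T$ satisfies
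$$\Sigma(T)-3\g-\eta(A-\g)~\geq~-\frac{\eta^2}{2m'}.$$
\end{lemma}

\begin{proof}
The derivative $H'$ takes the value $\eta$ at some point of $J$. By Lemma~\ref{lem:tangent}, $H(A)-\eta A$ is minimal at this point. On $J$ we have $H(A)-3\g\geq m'(A-\g)^2/2$, and we conclude with Lemma~\ref{lem:triangle}.
\end{proof}

\part{Lower bounds on the density}

\section{The optimal coverings}

In this section $r=r_{p,q}$, and we set
$$a=\frac{2\pi}{p},\qquad b=\frac{2\pi}{q},\qquad\sigma=a+2b.$$

\subsection{The tiling}
The axis of $T_{p,q}$ cuts it into two triangles with angles $\pi/2$, $\pi/p$ and $\pi/(q/2)$. As $q$ is even, each of them is a chamber of a reflection group. This gives the tiling by copies of $T_{p,q}$, whose apexes have degree $p$ and whose other vertices have degree $q$.\par

The angles $\psi_i$ of $T_{p,q}$ are $a/2$, $a/2$ and $b-a/2$. They are positive, so the circumcenter lies inside $T_{p,q}$. With $t=\tan(a/2)$ and $t'=\tan(b-a/2)$, the equality \eqref{eq:radius} gives the formula of the introduction:
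$$\kappa=t^2+2tt'.$$
The disks of radius $r$ centered at the vertices cover $T_{p,q}$, so $X_{p,q}$ is a covering of radius $r$. The points of an orbit of a reflection group that are nearest to a given point lie in the chambers containing this point. Applying this to the circumcenters, we see that the tiling is the Delaunay triangulation of $X_{p,q}$. Its mean angle is $\sigma/3$, and $D(r,\sigma/3)$ is the density announced in Theorem~\ref{thm:main}.

\subsection{Some estimates}
We have $a\in I$ since $t^2<\kappa$, and $H(a)=\sigma$ by Lemma~\ref{lem:triangle}. We set
$$d=a-\g,\qquad m=s(a),\qquad\d=H'(a)=md,\qquad P=md^2,\qquad E=\sigma-3\g\geq0.$$
Note that $2(a-b)=3d-E$. From \eqref{eq:derivative} we get
$$\d=\tau\,\frac{t-t'}{t(1+t'^2)}=\tau\,\frac{\sin(a-b)\cos(b-a/2)}{\sin(a/2)}.$$
Thus $\d$ and $d$ have the sign of $a-b$. As $|a-b|=2\pi/(pq)$ and $\sin(\pi/p)>3/p$, we also have
\begin{equation}\label{eq:delta}
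|\d|<\frac{2\pi}{3q}\,\tau<\frac{7\tau}{20}.
\end{equation}

\begin{lemma}\label{lem:estimates}
We have $(1+\d/5)E<3P/5$. Moreover there is a number $L$ such that $L+(1-\d/5)E<7P/5$ and
$$(1-\d)(\Sigma(T)-3\g)+\d(A-\g)\geq-L$$
for any angle $A$ of any admissible triangle $T$.
\end{lemma}

\begin{proof}
We estimate $E=\int_\g^a s(A)(A-\g)\,\mathrm dA$ with Lemma~\ref{lem:slope}. Then we apply Lemma~\ref{lem:quadratic} with $\eta=-\d/(1-\d)$ and suitable $J$ and $m'$, which gives the last inequality with
$$L=\frac{\d^2}{2(1-\d)m'}=\frac{m}{2(1-\d)m'}\,P.$$

\emph{First case: $q=p-1$.} Here $a<b$ and $\d<0$. We have $|d|\leq\frac23(b-a)=2a/(3q)\leq a/9$, that is $0.9\,\g\leq a<\g$. On $[a,\g]$ we have $s\leq2\g m/(a+\g)\leq20m/19$. So $E\leq10P/19<0.527P$, which implies the first inequality.\par
We take $J=[\g,1.17\,\g]$ and $m'=(0.9/1.17)^2m=m/1.69$. These are allowed by \eqref{eq:delta} and by $0<\eta\leq m|d|\leq m\g/10\leq0.17\,m'\g$. We find
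$$L+\Big(1-\frac\d5\Big)E\leq\left(\frac{0.845}{1+|\d|}+0.527\Big(1+\frac{|\d|}5\Big)\right)P\leq1.372\,P,$$
because the expression in parentheses is a decreasing function of $|\d|\in[0,1]$.\par

\emph{Second case: $q=p+1$.} Here $a>b$ and $0<\d<\pi/12<0.262$. Let us check that $\g>b$. With $x=\tan(b/2)$ and $y=\tan((a-b)/2)<x$, the addition formulas give $t\geq x+y$ and $tt'\geq x^2-y^2$. So $\kappa\geq3x^2+2xy-y^2>3x^2$, as required. Consequently $a/\g<q/p\leq8/7$ and $0<d<\g/7$. On $[\g,a]$, the convexity of $A^{-2}$ gives
$$s(A)\leq m\Big(\frac aA\Big)^2\leq m\left(1+\frac{15}{49}\cdot\frac{a-A}{d}\right).$$
Integrating, we get $E\leq27P/49<0.552P$, hence $(1+\d/5)E<0.581P$.\par
We take $J=[3\g/4,\g]$, on which $s(A)\geq m(A+\g)/(a+\g)\geq m'$ with $m'=49m/60$. These are allowed because $\eta<0$ and $|\eta|\leq1.36\,md\leq m'\g/4$. We find $L<0.830P$, so $L+(1-\d/5)E<1.382P$.
\end{proof}

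In both cases $\g$ lies strictly between $a$ and $b$ (in the first one $\g\leq\sigma/3<b$). This locates $r_{p,q}$ among the tight radii as we claimed in the introduction.

\subsection{The corrected angle sum}
We consider triangles whose vertices are labelled \emph{special} or \emph{ordinary}. We define the \emph{correction} of a corner of angle $A$ by
$$\mu=\left\{\begin{array}{rl}
\frac35\,\d\,(A-a) & \textnormal{if its vertex is special,}\\[3pt]
-\frac25\,\d\,(A-b) & \textnormal{if its vertex is ordinary.}
\end{array}\right.$$
For a labelled triangle $T$ with corrections $\mu_1,\mu_2,\mu_3$ we set
\begin{equation}\label{eq:Lambda}
\Lambda(T)=\Big(1-\frac{2\d}{5}\Big)(\Sigma(T)-\sigma)-(\mu_1+\mu_2+\mu_3).
\end{equation}

\begin{proposition}\label{pro:key}
Every labelled admissible triangle satisfies $\Lambda(T)\geq0$. Equality holds if and only if $T$ is isometric to $T_{p,q}$ and its apex is its only special vertex.
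\end{proposition}

\begin{proof}
Let $j$ be the number of special vertices, and let us write $\Sigma$ for $\Sigma(T)$. We have
$$\sum_{\mathrm{ordinary}}(A-b)=\Sigma-\sigma-\sum_{\mathrm{special}}(A-a)-(j-1)(a-b)$$
and $2\d(a-b)=3P-\d E$. Therefore
$$\Lambda(T)=\Sigma-\sigma-\d\sum_{\mathrm{special}}(A-a)-\frac{j-1}{5}\,(3P-\d E).$$
If $j=1$ and $A$ is the special angle, then $\Lambda(T)\geq H(A)-H(a)-H'(a)(A-a)\geq0$ by Lemmas~\ref{lem:triangle} and~\ref{lem:tangent}. Equality holds exactly when $A=a$ and $T$ is isosceles with this apex and circumradius $r$.\par
In the three other cases the inequality is strict, by $\Sigma\geq3\g$ and Lemma~\ref{lem:estimates}. If $j=0$, then
$$\Lambda(T)=(\Sigma-3\g)+\tfrac35P-\big(1+\tfrac\d5\big)E>0.$$
If $j=2$ and $A$ is the ordinary angle, then the sum over the special corners is $(\Sigma-3\g)-(A-\g)-2d$, so
$$\Lambda(T)=(1-\d)(\Sigma-3\g)+\d(A-\g)+\tfrac75P-\big(1-\tfrac\d5\big)E>0.$$
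If $j=3$, this sum is $(\Sigma-3\g)-3d$. As $E<P$ and $|\d|<1$ we get
$$\Lambda(T)=(1-\d)(\Sigma-3\g)+\tfrac95P-\big(1-\tfrac{2\d}5\big)E>0.\qedhere$$
\end{proof}

We now label the vertices of a Delaunay triangulation. A vertex is special if its degree is nearer to $p$ than to $q$, and ordinary otherwise.

\begin{lemma}\label{lem:vertex}
The sum $M(v)$ of the corrections around a vertex $v$ is nonnegative. It vanishes when $v$ has degree $p$ or $q$.
\end{lemma}

\begin{proof}
Let $k$ be the degree of $v$. As the angles at $v$ add up to $2\pi$, we have $M(v)=\frac{6\pi}5\d(1-k/p)$ if $v$ is special, and $M(v)=\frac{4\pi}5\d(k/q-1)$ if $v$ is ordinary. When $q=p+1$ we have $\d>0$, with $k\leq p$ in the first case and $k\geq q$ in the second. When $q=p-1$ these three inequalities are reversed.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be an invariant covering of radius $r$, of finite density and of mean angle $\theta$. Taking means in \eqref{eq:Lambda} we get
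$$\Big(1-\frac{2\d}5\Big)(3\theta-\sigma)=\langle\Lambda\rangle+3\langle\mu\rangle.$$
Both terms on the right are nonnegative, by Proposition~\ref{pro:key} and Lemma~\ref{lem:vertex}. So $\theta\geq\sigma/3$, and $X$ is at least as dense as $X_{p,q}$.\par

In case of equality, almost surely every triangle is a copy of $T_{p,q}$ whose apex is its only special vertex. An edge with two ordinary endpoints is then the base of both adjacent triangles. Any other edge is a leg of two triangles that have the same apex. In both situations the two triangles are mirror images of each other, so $X$ is an isometric copy of $X_{p,q}$. These copies form a homogeneous space under orientation preserving isometries, which carries only one invariant probability measure.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:surfaces}]
Let us assume $r\leq r_{p,q}$. The centers lift to a periodic covering of radius $r_{p,q}$. As $S$ has area $-2\pi\chi(S)$, its density is at most $\Theta(r_{p,q})$. By Theorem~\ref{thm:main} it is a copy of $X_{p,q}$. This set is a covering of radius $r_{p,q}$, and of no smaller radius.
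\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solid}]
Let $X'$ be the new covering, and let $k\leq0$ be the change in the number of points. The Delaunay triangulations of $X_{p,q}$ and $X'$ coincide outside a compact set. We choose a large finite union $U$ of tiles such that they share every triangle which is not contained in the interior of $U$.\par
From $X_{p,q}$ to $X'$, the total angle of the triangles in $U$ changes by $2\pi k$. Their total area is fixed, so their number changes by $2k$. The corrections at the vertices of $\partial U$ do not change, and $\Lambda$ and $M$ vanish on $X_{p,q}$. We sum \eqref{eq:Lambda} over $U$ for both triangulations and we subtract:
$$2k\Big(1-\frac{2\d}5\Big)(\pi-\sigma)=\sum_{T}\Lambda(T)+\sum_{v}M(v),$$
where $T$ and $v$ run over the triangles and the interior vertices of $X'$ in $U$. The left side is nonpositive, so every $\Lambda(T)$ vanishes. As above, adjacent triangles of $X'$ are mirror images of each other. Since the two triangulations have a common triangle, they are equal.
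\end{proof}

\section{An inequality for every radius}

In this section we prove Theorem~\ref{thm:general}. A vertex is now \emph{special} if its degree is at most $n$. We set
$$w=\a-\b,\qquad m'=\tfrac23\,s(\g),\qquad\e=\tfrac23\,m'w.$$
We have $w=\b/n\leq\g/6$, and $\g s(\g)\leq3\tau$ since $\g\leq2\sqrt{\kappa/3}$. Thus $\e\leq m'\g/9\leq2\tau/9$.

\begin{lemma}\label{lem:general}
An admissible triangle $T$ with $j$ special vertices satisfies
$$\Sigma(T)-3\g-\e\sum_{\mathrm{special}}(A-\g)~\geq~-\frac{\e w}{6}\,j(3-j).$$
\end{lemma}

\begin{proof}
For $j=0$ and $j=3$ this comes from $\Sigma(T)\geq3\g$. For $j=1$ and $j=2$ the right side is $-\e^2/(2m')$, and we use Lemmas~\ref{lem:slope} and~\ref{lem:quadratic}.\par
If $j=1$, we take $\eta=\e$ and $J=[\g,10\g/9]$, on which $s\geq0.81\,s(\g)\geq m'$.\par
If $j=2$, the left side is $(1-\e)(\Sigma(T)-3\g)+\e(A-\g)$, where $A$ is the remaining angle. We take $\eta=-\e/(1-\e)$ and $J=[8\g/9,\g]$, on which $s\geq\frac{17}{18}s(\g)\geq m'/(1-\e)$.
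\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We already know that the mean angle satisfies $\theta\geq\g$, so we may assume $\b<\theta<\a$. Let $f$ be the proportion of special corners. Summing around the vertices, we see that the special corners have mean angle $\a'\geq\a$, and that the others have mean angle $\b'\leq\b$. In particular $0<f<1$. From $\theta=f\a'+(1-f)\b'$ we get
$$c:=f(\a'-\theta)=f(1-f)(\a'-\b')=\frac{(\a'-\theta)(\theta-\b')}{\a'-\b'}.$$
The last expression increases with $\a'$ and decreases with $\b'$. Hence
$$c\geq f(1-f)w\qquad\textnormal{and}\qquad c\geq\frac{(\a-\theta)(\theta-\b)}{w}.$$
The mean of $j$ is $3f$, so the mean of $j(3-j)$ is at most $9f(1-f)$. Taking means in Lemma~\ref{lem:general} we find
$$\theta-\g~\geq~\e f(\a'-\g)-\frac{\e w}{2}f(1-f)~\geq~\frac{\e c}2~\geq~\frac{m'}{3}(\a-\theta)(\theta-\b).$$
This is the announced inequality, as $m'/3=\sinh r\tanh r/\sqrt3$. When $r$ is not tight we have $\b<\g<\a$, and the inequality fails for all $\theta$ in a neighborhood of $\g$. So $\Theta(r)>D(r,\g)$.
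\end{proof}

\part{Thin coverings of large radius}

\section{Weighted triangulations}

We prescribe the angles $\psi_i$ of Lemma~\ref{lem:triangle} edge by edge, in the spirit of Leibon's description of Delaunay decompositions (\cite{Lei}). Thanks to the argument of the Ahlfors--Schwarz lemma (\cite{Ahl}), we only need an inequality in each triangle.

\begin{proposition}\label{pro:weights}
Let $S$ be a triangulated closed orientable surface with $\chi(S)<0$. We assume that its edges carry weights in $(0,\pi/2)$ such that:
\begin{enumerate}
\item around each vertex the weights add up to $\pi$;
\item in each triangle the weights $\psi_1,\psi_2,\psi_3$ add up to the same number $3\theta/2$;
\item in each triangle $\sum_{i<j}\tan\psi_i\tan\psi_j\geq\kappa$.
\end{enumerate}
Then $\Theta(r)\leq D(r,\theta)$.
\end{proposition}

\begin{proof}
We divide each triangle into three pieces from an interior point. We realize the piece adjacent to an edge of weight $\psi$ as the hyperbolic isosceles triangle with legs $r$ and base angles $\psi$. The pieces glue into a hyperbolic cone metric $g_0$. Every point is within distance $r$ of an original vertex, because each half of a piece is a right triangle with hypotenuse $r$.\par

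By (1), the angle at an original vertex is $2\pi$. The angle at a new vertex is $2(\f_1+\f_2+\f_3)$, where $\f_i\in(0,\pi/2)$ satisfies $\cot\f_i=\cosh r\tan\psi_i$. The condition (3) means $\sin(\f_1+\f_2+\f_3)\geq0$, so this angle is at most $2\pi$.\par

Let $e^{2\omega}g_0$ be the smooth hyperbolic metric conformal to $g_0$. The function $\omega$ tends to $-\infty$ at the points of angle less than $2\pi$, and it satisfies $\Delta_{g_0}\omega=e^{2\omega}-1$ elsewhere. Looking at its maximum we find $\omega\leq0$. So the disks of radius $r$ centered at the original vertices cover $S$ for the smooth metric.\par

Let $V$ and $F$ be the numbers of original vertices and triangles. Summing the weights in two ways gives $2\pi V=3\theta F$. The area of $S$ is $-2\pi\chi(S)=\pi F-2\pi V=(\pi-3\theta)F$. Hence the density of this covering is $D(r,\theta)$.
\end{proof}

\section{Construction of the coverings}

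\subsection{A family of triangulations}
Let $h$ be a large integer and let $K=4h+1$. We choose an arc of $j$ consecutive elements in $\Z/K\Z$, with $0\leq j\leq K$. We set $h_i=h+2$ on this arc and $h_i=h$ elsewhere. We take a convex hyperbolic $K$-gon with angles $\pi/h_i$, and we join an interior point to its vertices by $K$ \emph{spokes}. Reflections in the sides produce a triangulation of $\Hyp$. Its quotient by a torsion free, orientation preserving subgroup of finite index is a triangulated closed surface.\par

We define $\theta$ by
\begin{equation}\label{eq:theta}
3\theta=\frac{2\pi}{K}+\frac{\pi}{K}\sum_i\frac1{h_i}=\frac{2\pi}{K}+\frac{\pi}{h}-\frac{2\pi j}{Kh(h+2)}.
\end{equation}

\begin{lemma}\label{lem:fan}
This triangulation has weights that satisfy the conditions (1) and (2) of Proposition~\ref{pro:weights}, and that are all equal to $\pi/(4h)+O(h^{-2})$, uniformly in $j$.
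\end{lemma}

\begin{proof}
We give a weight $x_i$ to the $i$-th spoke, and the weight $3\theta/2-x_i-x_{i+1}$ to the side between the vertices $i$ and $i+1$. Then (2) holds. At a copy of the vertex $i$ there are $2h_i$ spokes and $h_i$ copies of each of the two adjacent sides. So (1) reads at this vertex
$$x_{i-1}+x_{i+1}=y_i,\qquad\textnormal{where }y_i=3\theta-\frac{\pi}{h_i}.$$
As $K$ is odd, this system has the solution
$$x_i=\frac12\sum_{l=0}^{K-1}(-1)^l\,y_{i+1+2l}.$$
Adding the equations and using \eqref{eq:theta} we get $\sum_ix_i=\pi$, which is (1) at the center.\par

The $y_i$ take at most two values, both equal to $\pi/(2h)+O(h^{-2})$. The index $i+1+2l$ goes around $\Z/K\Z$ at most twice, so it meets the arc in at most three runs of consecutive values of $l$. The signs $(-1)^l$ add up to $0$ or $\pm1$ on each run. Therefore $x_i=\pi/(4h)+O(h^{-2})$, and the same estimate follows for the sides.
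\end{proof}

\begin{lemma}\label{lem:net}
For every small $z>0$ we can choose $h$ and $j$ so that $z\leq\theta\leq z+O(z^3)$.
\end{lemma}

\begin{proof}
For fixed $h$, the values of $3\theta$ form an arithmetic progression of step $O(h^{-3})$, which decreases from $2\pi/(4h+1)+\pi/h$ to $2\pi/(4h+1)+\pi/(h+2)$. Its last term is below the first term of the progression for $h+1$, because $8(h+1)(h+2)\leq(4h+1)(4h+5)$ for $h\geq2$. So the progressions overlap, and $\theta$ is comparable to $1/h$ on each of them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:asymptotic}}
When $r$ tends to infinity we have
\begin{equation}\label{eq:gamma}
\g=\frac{2}{\sqrt3\cosh r}+O(e^{-3r}).
\end{equation}
We apply Lemma~\ref{lem:net} with $z=\g+C\g^3$, where the constant $C$ is fixed below. By Lemma~\ref{lem:fan}, the weights of a triangle are $\theta/2+O(\g^2)$ and their sum is $3\theta/2$. The function $\sum_{i<j}\tan\psi_i\tan\psi_j$ is symmetric, so its Taylor expansion at $(\theta/2,\theta/2,\theta/2)$ has no linear term along the plane where the sum is fixed. Thus there is an absolute constant $C_1$ such that, for $r$ large enough,
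$$\sum_{i<j}\tan\psi_i\tan\psi_j~\geq~3\tan^2\frac\theta2-C_1\g^4~\geq~\kappa+\frac32\,C\g^4-C_1\g^4.$$
We take $C=C_1$. Then Proposition~\ref{pro:weights} applies and gives
$$\Theta(r)\leq D\big(r,\g+O(\g^3)\big)=D(r,\g)+O(e^{-2r}).$$
The expansion of $\Theta(r)$ follows from this estimate, the triangle bound and \eqref{eq:gamma}.\par

It remains to see that the upper limit is positive. Let $r$ be the radius for which $\g$ is the midpoint of $\b=2\pi/(n+1)$ and $\a=2\pi/n$, so that $e^r$ is comparable to $n$. By Theorem~\ref{thm:general}, the mean angle of any invariant covering of finite density satisfies
$$\theta-\g\geq\frac{\a-\b}{4}\qquad\textnormal{or}\qquad\theta-\g\geq\frac{\sinh r\tanh r}{\sqrt3}\cdot\frac{3(\a-\b)^2}{16}.$$
In both cases $\theta-\g\geq c\,n^{-3}$, with an absolute constant $c>0$. As $\partial D/\partial\theta\geq3(\cosh r-1)/\pi$, the difference $\Theta(r)-D(r,\g)$ is at least a positive constant times $e^{-2r}$ along this sequence of radii.\qed

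\end{document}
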